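\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\GZ}{\mathbb{Z}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\GD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conver}{\mathop{\longrightarrow}}
\newcommand{\infdd}{\ \conver_{f.d.d.}\ }
\newcommand{\inlaw}[1]{\ \conver_{\mathcal{D}(#1)}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Necessary and Sufficient Conditions for Functional Convergence\\
of Linear Processes with Heavy-Tailed Innovations}
\author{Claude}
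\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear processes with i.i.d.\ innovations attracted to an $\alpha$-stable law,
$0<\alpha<2$, we determine exactly when the normalized partial sums converge to a stable
L\'evy motion in Jakubowski's $S$ topology, and in each of Skorokhod's topologies $J_1$,
$J_2$, $M_1$, $M_2$. The criteria involve only block sums of the coefficients and the tails
of the innovations. Nothing is assumed about the coefficients except that the process
exists, and the normalization may differ from that of the innovations. This strengthens a
theorem of Balan, Jakubowski and Louhichi, who gave a sufficient condition for
$S$-convergence in the case of absolutely summable coefficients. For $\alpha<1$ we also
identify the innovation laws for which finite dimensional convergence, under the standard
normalization and to the standard limit, always implies $S$-convergence.
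\end{abstract}

\section{Introduction and announcement of results}

Consider independent copies $Y_j$, $j\in\GZ$, of a random variable $Y$ such that
\begin{equation}\label{tail}
\bP(|Y|>x)=x^{-\alpha}h(x),\qquad
\lim_{x\to\infty}\frac{\bP(Y>x)}{\bP(|Y|>x)}=p=1-q,
\end{equation}
where $0<\alpha<2$ and $h$ is slowly varying at infinity. Assume also that
\begin{equation}\label{centre}
\bE Y=0\ \text{ if }\alpha>1,\qquad Y\text{ is symmetric if }\alpha=1 .
\end{equation}
We encode the tail in the function
\[ g(u)=\bP(|uY|>1),\qquad u\in\GR. \]
If $ng(1/a_n)\to1$, then $a_n^{-1}\sum_{j=1}^{[nt]}Y_j$ converges to a strictly
$\alpha$-stable L\'evy motion $Z(t)$. The linear process
\[ X_i=\sum_{j\in\GZ}c_{i-j}Y_j \]
exists precisely when $\sum_j g(c_j)<\infty$ (see \cite{Ast}, \cite{BJL}). Our subject is
the convergence in law, on the Skorokhod space $\GD=\GD([0,1])$, of
\[ S_n(t)=\frac1{b_n}\sum_{i=1}^{[nt]}X_i . \]

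Work on L\'evy limits has mostly concerned the case $\sum_j|c_j|<\infty$, $b_n=a_n$, in
which the expected limit is $AZ$ with $A=\sum_jc_j$. Avram and Taqqu \cite{AT} showed that
$J_1$-convergence fails for finite moving averages with two or more non-zero coefficients,
and obtained $M_1$-convergence for a class of nonnegative coefficients. The latter result
was extended in \cite{TK} and \cite{LR}. Basrak and Krizmani\'c \cite{BK} proved
$M_2$-convergence for one-sided processes, provided that all partial sums of the
coefficients lie between $0$ and $A$ and that $\sum_j|c_j|^\rho<\infty$ for some
$\rho<\alpha\wedge1$. Versions for random coefficients, dependent innovations and
self-normalized sums are given in \cite{K1}, \cite{K2}, \cite{K3}. Another approach, in
which $\GD$ is replaced by a space of decorated paths, is developed in \cite{BPS}.

For coefficients of arbitrary signs, Balan, Jakubowski and Louhichi \cite{BJL} turned to the
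$S$ topology of \cite{J97}. Their main theorem, combined with their Theorem 2.1, says that
$S_n$ (with $b_n=a_n$) converges to $AZ$ in this topology if
\begin{equation}\label{bjl}
\sum_j|c_j|<\infty\qquad\text{and}\qquad
\sum_{j\notin[1,n]}g\Big(\frac1{a_n}\sum_{k=1-j}^{n-j}|c_k|\Big)\to0 .
\end{equation}
The proof treats the positive and the negative coefficients separately, so it cannot take
advantage of cancellation between them. At the end of their Section 4 the authors suggest
that a complete description should exist for general normalizations, and conjecture that
their functional approach extends whenever the limit is a stable L\'evy motion.

We give such a description. For a finite interval $I$ of integers write
$c(I)=\sum_{k\in I}c_k$. The innovation $Y_j$ enters $X_1,\dots,X_n$ through the
coefficients in the \emph{window} $I_{n,j}=\{1-j,\dots,n-j\}$. Indeed,
\begin{equation}\label{repr}
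S_n=\sum_jf_{n,j}Y_j,\qquad f_{n,j}(t)=d_{[nt],j}/b_n,\qquad
d_{n,j}=c(I_{n,j}),\quad d_{0,j}=0.
\end{equation}
For $1\le r\le n$ define
\[
D^{(r)}_{n,j}=\max\Big\{\min_{l\le r}|c(I_l)|\ ;\ I_1,\dots,I_r
\text{ are disjoint subintervals of }I_{n,j}\Big\}.
\]
Put $D^{(r)}_{n,j}=0$ for $r>n$, $D_{n,j}=D^{(1)}_{n,j}$, and
\[ \Lambda_n(r)=\sum_{j\in\GZ}g\big(D^{(r)}_{n,j}/b_n\big). \]
We shall prove that, for any coefficients and any $\{b_n\}$ which varies regularly with a
positive index, the sequence $\{S_n\}$ is uniformly $S$-tight \emph{if, and only if,}
\begin{gather}
\sup_n\Lambda_n(1)<\infty,\tag{T1}\label{T1}\\
\lim_{r\to\infty}\limsup_{n\to\infty}\Lambda_n(r)=0.\tag{T2}\label{T2}
\end{gather}

Section 2 characterizes finite dimensional convergence to a stable L\'evy motion. In
Section 3 we establish the tightness criterion and deduce the main result, Theorem
\ref{main}, which gives necessary and sufficient conditions for $S$-convergence.

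Section 4 shows that neither half of \eqref{bjl} is necessary. For instance, when
$\alpha>1$ it is enough that the partial sums of the coefficients have finite
$\rho$-variation for some $\rho<\alpha$; absolute summability is the case $\rho=1$. On the
other hand, each of \eqref{T1} and \eqref{T2} can fail for summable coefficients even though
the finite dimensional distributions converge to those of $Z$. Hence the conjecture of
\cite{BJL} is false if it is read as saying that such convergence always implies
$S$-convergence.

In Section 5 we find necessary and sufficient conditions for convergence in the four
Skorokhod topologies. They give, in particular, the sharp form of the theorem of \cite{BK}.

The Appendix contains the maximal inequality which replaces the association argument of
\cite{LR} and \cite{BJL}. It is proved by chaining with adaptive truncation, a method we
take from Ossiander \cite{Oss}; see \cite{AGZ} for its use with non-Gaussian limits. The
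point in the present setting is that, by stationarity, \eqref{T1} already controls the
oscillations on all shorter time scales. No entropy hypothesis is therefore needed.

\medskip\noindent
{\bf Conventions and notations.}
Conditions \eqref{tail}, \eqref{centre} and $\sum_jg(c_j)<\infty$ are always in force. In
particular $\{c_j\}$ is bounded. We say that $A=\sum_jc_j$ \emph{converges} if both
one-sided series converge, possibly conditionally. The letter $W$ denotes a strictly
$\alpha$-stable L\'evy motion whose L\'evy measure gives mass $w_+$ to $(1,\infty)$ and
$w_-$ to $(-\infty,-1)$, with $W$ symmetric if $\alpha=1$. Thus
\[ \bE e^{i\theta W(t)}=\exp\big(t\theta^\alpha(w_+\gamma+w_-\bar\gamma)\big),\qquad\theta>0, \]
where $\gamma=-\Gamma(1-\alpha)e^{-i\pi\alpha/2}$ for $\alpha\neq1$ and $\gamma=-\pi/2$ for
$\alpha=1$. We allow $W=0$. The process $Z$ has weights $w_+=p$, $w_-=q$. We write
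$\osc(x;I)=\sup_{s,t\in I}|x(t)-x(s)|$ and omit $I=[0,1]$, so that
$\osc(f_{n,j})=D_{n,j}/b_n$. The symbol $\inlaw{\tau}$ means convergence of the expectations
of all bounded $\tau$-continuous functionals. Constants $C$ may change from line to line.

\section{Convergence of finite dimensional distributions for arbitrary coefficients}

\begin{thm}\label{fdd}
Let $\{b_n\}$ vary regularly with index $1/\alpha$. Then $S_n\infdd W$ if, and only if,
\begin{gather}
\sum_j\bP(d_{n,j}Y>b_n)\to w_+,\qquad \sum_j\bP(d_{n,j}Y<-b_n)\to w_-,\tag{F1}\label{F1}\\
\sum_jg\big(|f_{n,j}(s)|\wedge|f_{n,j}(t)-f_{n,j}(s)|\big)\to0
\quad\text{for all }0<s<t\le1.\tag{F2}\label{F2}
\end{gather}
\end{thm}

For absolutely summable coefficients the following consequence is Theorem 2.1 of \cite{BJL}.

\begin{cor}\label{fddcor}
Suppose that $A=\sum_jc_j$ converges and $b_n=a_n$. Then $S_n\infdd AZ$ if, and only if,
\begin{equation}\tag{F}\label{F}
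\sum_{j\notin[1,n]}g(d_{n,j}/a_n)\to0 .
\end{equation}
\end{cor}

\begin{proof}[Proof of Corollary \ref{fddcor}]
By \eqref{tail} and monotonicity on each half-line,
\begin{equation}\label{unif}
n\bP(uY>a_n)\to p(u^+)^\alpha+q(u^-)^\alpha\quad\text{uniformly for $u$ in bounded sets.}
\end{equation}
The numbers $d_{n,j}$ are bounded and tend to $A$ as $j\wedge(n-j)\to\infty$. So the parts
of the sums in \eqref{F1} with $1\le j\le n$ converge to the weights of $AZ$, and \eqref{F1}
is equivalent to \eqref{F}. It remains to derive \eqref{F2} from \eqref{F}. Let $k=[ns]$ and
$l=[nt]-k$. The minimum in \eqref{F2} is at most $|d_{k,j}|/a_n$, which we use for
$j\notin[1,k]$. It is also at most $|d_{l,j-k}|/a_n$, which we use for $j\in[1,k]$, noting
that then $j-k\notin[1,l]$. For large $n$ we have $a_k\vee a_l\le a_n$, and so \eqref{F2}
follows from \eqref{F} along $k$ and $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fdd}]
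Since $|d_{n,j+1}-d_{n,j}|\le2\sup_k|c_k|$, Lemma \ref{small} gives the implication
\begin{equation}\label{inf}
\sup_n\sum_jg(d_{n,j}/b_n)<\infty\quad\Longrightarrow\quad
\sup_j|f_{n,j}(t)|\to0\ \text{ for every }t.
\end{equation}

\emph{Necessity.} The sequence $\{S_n(1)\}$ is tight. Lemma \ref{levy} with $\phi(x)=|x(1)|$
and Lemma \ref{tails}(i),(iv) show that the premise of \eqref{inf} holds. Hence the vectors
$\big(f_{n,j}(s),f_{n,j}(t)-f_{n,j}(s)\big)Y_j$ form an infinitesimal array with independent
entries in each row, and so do the variables $f_{n,j}(1)Y_j$. By Lemma \ref{tails}(v) we may
cut the rows to finite length without affecting any limit. If the row sums of such an array
converge in law, then the sums of the laws of the entries converge to the L\'evy measure of
the limit on its continuity sets bounded away from the origin (\cite{Kal}, Chapter 15). For
$W(1)$ this is \eqref{F1}. The L\'evy measure of $(W(s),W(t)-W(s))$ is carried by the axes,
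which gives \eqref{F2}.

\emph{Sufficiency.} Let $\chi(u)=\log\bE e^{iuY}$ for $u$ near $0$. We have
$n\chi(\theta/a_n)\to\theta^\alpha(p\gamma+q\bar\gamma)$ uniformly in $\theta\in[1,2]$, and
every small $u>0$ is of the form $\theta/a_n$ with such a $\theta$. Together with
\eqref{tail} this shows that, for each fixed $\theta>0$,
\[
\chi(\theta u)=\theta^\alpha\big(\gamma\bP(uY>1)+\bar\gamma\bP(uY<-1)\big)+o(g(u)),
\qquad u\to0 .
\]
Put $u=d_{n,j}/b_n$ and sum over $j$. By \eqref{F1} and \eqref{inf}, $S_n(1)$ converges in
law to $W(1)$. By stationarity and regular variation, each increment $S_n(t)-S_n(s)$
converges in law to $(t-s)^{1/\alpha}W(1)$.

We must show that the increments over $0=t_0<\dots<t_m\le1$ are asymptotically independent.
Suppressing $n$, write
\[
x_{l,j}=f_{n,j}(t_l),\qquad e_{l,j}=x_{l,j}-x_{l-1,j},\qquad
\rho_j=\max_{1\le l\le m}|x_{l-1,j}|\wedge|e_{l,j}| .
\]
For each $j$, at most one of $|e_{1,j}|,\dots,|e_{m,j}|$ exceeds $2m\rho_j$. This is clear
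if all $|x_{l,j}|\le m\rho_j$. Otherwise let $l$ be the first index with
$|x_{l,j}|>m\rho_j$. Then $|e_{i,j}|\le2m\rho_j$ for $i<l$. For $i>l$ we get, by induction,
$|x_{i-1,j}|>\rho_j$ and hence $|e_{i,j}|\le\rho_j$.

Let $G_l$ be the set of those $j$ for which $l$ is the first index maximizing $|e_{l,j}|$.
By \eqref{F2} and Lemma \ref{tails}(i),
\[ \sum_{j\notin G_l}g(e_{l,j})\le\sum_jg(2m\rho_j)\to0. \]
By Lemma \ref{tails}(v), the difference between $S_n(t_l)-S_n(t_{l-1})$ and
$\sum_{j\in G_l}e_{l,j}Y_j$ tends to $0$ in probability. The latter sums are independent,
because the sets $G_l$ are disjoint.
\end{proof}

\begin{rem}
If $W\neq0$, the assumption on $\{b_n\}$ is no restriction, for it follows from
$S_n\infdd W$ by convergence of types \cite{Lam}. Theorem \ref{fdd} is an application of the
classical theory of triangular arrays. Earlier sufficient conditions for stable limits with
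non-summable coefficients can be found in \cite{Ast}, \cite{PSXY} and \cite{Xu}.
\end{rem}

\section{Functional convergence}

\subsection{Convergence in distribution in the $S$ topology}

For $x\in\GD$ let $N_\eta(x)$ be the largest $N$ for which there are points
$t_1<t_2\le t_3<\dots\le t_{2N-1}<t_{2N}$ with $|x(t_{2i})-x(t_{2i-1})|>\eta$ for all
$i\le N$. Clearly
\begin{equation}\label{Nsub}
N_{\eta+\eta'}(x+y)\le N_\eta(x)+N_{\eta'}(y),
\end{equation}
and for a real number $y$
\begin{equation}\label{ND}
N_\eta(yf_{n,j})\ge r\quad\Longleftrightarrow\quad D^{(r)}_{n,j}|y|>\eta b_n .
\end{equation}
We use the $S$ topology only through the following facts. They come from \cite{J97} (2.7,
3.1 and 3.5); for (ii) see also Section 3 of \cite{J18}.

\begin{prop}\label{Sfacts}
The $S$ topology is sequential and has the following properties.
\begin{itemize}
\item[(i)] A set is relatively $S$-compact if, and only if, $\|\cdot\|_\infty$ and each
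$N_\eta$, $\eta>0$, are bounded on it.
\item[(ii)] The maps $x\mapsto x(1)$ and $x\mapsto\int_s^tx(u)\,du$ are $S$-continuous.
\item[(iii)] A sequence of c\`adl\`ag processes $\{V_n\}$ is uniformly $S$-tight if, and
only if, $\{\|V_n\|_\infty\}$ and each $\{N_\eta(V_n)\}$, $\eta>0$, are tight.
\item[(iv)] If $\{V_n\}$ is uniformly $S$-tight, $V$ is c\`adl\`ag and $V_n\infdd V$, then
$V_n\inlaw{S}V$.
\end{itemize}
\end{prop}

By (ii), for fixed $t$ and $\delta>0$ the average
\[ x^\delta(t)=\frac1\delta\int_0^\delta x\big((t+s)\wedge1\big)\,ds \]
is an $S$-continuous function of $x$. It tends to $x(t)$ as $\delta\to0$.

As $S$ is not metrizable, the next fact needs a proof. The test functions are modelled on
those used for deterministic sequences in Section 3 of \cite{J18}.

\begin{lem}\label{prokh}
If $V_n\inlaw{S}V$, then $\{V_n\}$ is uniformly $S$-tight.
\end{lem}

\begin{proof}
Let
\[ \pi_r(x)=\frac1r\sup\Big\{|x(t_0)|+\sum_{i=1}^r|x(t_{2i})-x(t_{2i-1})|\Big\}, \]
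where the supremum is over $t_0\in[0,1]$ and $0\le t_1\le\dots\le t_{2r}\le1$. Rational
points suffice, and $\pi_r(x)=\sup_k\pi_r(x^{1/k})$. So $\pi_r$ is a supremum of countably
many $S$-continuous functions. Since
$\pi_r(x)\le\ve+\|x\|_\infty(1+2N_\ve(x))/r$ for every $\ve>0$, we have $\pi_r\to0$ uniformly
on relatively $S$-compact sets. Moreover, $\pi_r(x)>\eta$ whenever $\|x\|_\infty>r\eta$ or
$N_\eta(x)\ge r$.

Suppose that $\{V_n\}$ is not uniformly $S$-tight. Then there are $\eta,\ve>0$ and
$n_r\to\infty$ such that $\bP(\pi_r(V_{n_r})>\eta)>\ve$ for all $r$. Choose $S$-continuous
$\pi_r'\le\pi_r$ with $\bP(\pi_r'(V_{n_r})>\eta)>\ve$, and set
\[ F_k=\sup_{r\ge k}\ 1\wedge(2\pi_r'/\eta-1)^+ . \]
On a relatively $S$-compact set only finitely many terms are non-zero. Hence $F_k$ is
sequentially continuous, and so continuous, and $F_k\to0$ pointwise. But
$\bE F_k(V)=\lim_r\bE F_k(V_{n_r})\ge\ve$ for all $k$, contrary to bounded convergence.
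\end{proof}

\subsection{Small and big innovations}

We measure the size of an innovation by its effect on the whole path. For $z>0$ let
\[ E_{n,j}=\{D_{n,j}|Y_j|>zb_n\},\qquad \xi_{n,j}=f_{n,j}Y_j\I(E_{n,j}^c), \]
and write $S_n=B_n+R_n+\mu_n$, where
\[
B_n=\sum_jf_{n,j}Y_j\I(E_{n,j}),\qquad
R_n=\sum_j(\xi_{n,j}-\bE\xi_{n,j}),\qquad \mu_n=\sum_j\bE\xi_{n,j}.
\]

\begin{prop}\label{dec}
Let $\{b_n\}$ vary regularly with index $H>0$ and assume \eqref{T1}. Then
$\sup_jD_{n,j}/b_n\to0$. Moreover, there are constants $C,\kappa>0$, independent of $z$,
such that for all $n\ge n_0(z)$
\begin{align}
\sum_j\bP(E_{n,j})&\le Cz^{-\alpha},\label{d1}\\
\bE\|R_n\|_\infty^2&\le Cz^{2-\alpha},\label{d2}\\
|\mu_n(l/n)-\mu_n(k/n)|&\le Cz^{1-\alpha}\Big(\frac{l-k}n\Big)^\kappa,
\qquad0\le k<l\le n.\label{d3}
\end{align}
\end{prop}

\begin{proof}
We have $|D_{n,j+1}-D_{n,j}|\le\sup_k|c_k|$, so the first assertion follows from Lemma
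\ref{small}. In particular the numbers $u_j=D_{n,j}/b_n$ are bounded uniformly in $n$ and
$j$. Since $g$ varies regularly at $0$, for $n\ge n_0(z)$ we have
\begin{equation}\label{scale}
g(v/z)\le2z^{-\alpha}g(v)\qquad\text{whenever }0\le v\le\sup_ju_j .
\end{equation}
This proves \eqref{d1}.

Fix $k<l$ and put $m=l-k$ and
\[ v_j=\osc\big(f_{n,j};[k/n,l/n]\big)=D_{m,j-k}/b_n\le u_j. \]
Potter's bounds give $b_m/b_n\le C(m/n)^{H/2}$ for $1\le m\le n$. By Lemma \ref{tails}(ii)
and by \eqref{T1} \emph{at the index $m$},
\begin{equation}\label{key}
\sum_jg(v_j)=\sum_jg\Big(\frac{b_m}{b_n}\cdot\frac{D_{m,j}}{b_m}\Big)
\le C\Big(\frac{b_m}{b_n}\Big)^{\alpha/2}\Lambda_m(1)\le C\Big(\frac mn\Big)^{2\kappa},
\end{equation}
where $\kappa=\alpha H/8$. On $E_{n,j}^c$ we have $v_j|Y_j|\le z$. Hence, by Lemma
\ref{tails}(iii), \eqref{scale} and \eqref{key},
\[
\sum_j\bE\osc\big(\xi_{n,j};[k/n,l/n]\big)^2\le Cz^2\sum_jg(v_j/z)
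\le Cz^{2-\alpha}(m/n)^{2\kappa}.
\]
Now \eqref{d2} follows from Proposition \ref{maxineq}.

In \eqref{d3} only the terms with $v_j>0$ matter. For them Lemma \ref{tails}(i) gives
$(v_j/u_j)^2g(u_j)\le Cg(v_j)$. Using Lemma \ref{tails}(iii) and \eqref{scale} again, we obtain
\[
\sum_jv_j\big|\bE\big[Y\I(u_j|Y|\le z)\big]\big|
\le Cz^{1-\alpha}\sum_j\frac{v_j}{u_j}g(u_j)
\le Cz^{1-\alpha}\sum_j\sqrt{g(u_j)g(v_j)} .
\]
The Cauchy--Schwarz inequality, \eqref{T1} and \eqref{key} yield \eqref{d3}. These estimates
also show that the series defining $B_n$, $R_n$ and $\mu_n$ converge.
\end{proof}

\subsection{A criterion for uniform $S$-tightness}

\begin{thm}\label{tight}
Let $\{b_n\}$ vary regularly with index $H>0$.
\begin{itemize}
\item[(i)] $\{\|S_n\|_\infty\}$ is tight if, and only if, \eqref{T1} holds.
\item[(ii)] $\{S_n\}$ is uniformly $S$-tight if, and only if, \eqref{T1} and \eqref{T2} hold.
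\end{itemize}
\end{thm}

\begin{proof}
\emph{Necessity.} Let $\widetilde Y_j=Y_j-Y_j'$, where $\{Y_j'\}$ is an independent copy of
$\{Y_j\}$, and let $\widetilde S_n=\sum_jf_{n,j}\widetilde Y_j$. If $\{\|S_n\|_\infty\}$ is
tight, there is $K\ge1$ such that $\bP(\osc(\widetilde S_n)>K)\le1/4$ for all $n$. Lemma
\ref{levy} with $\phi=\osc$ gives
\[ \sum_j\bP\big(D_{n,j}|\widetilde Y_j|>2Kb_n\big)\le1, \]
and \eqref{T1} follows from Lemma \ref{tails}(i),(iv).

If $\{S_n\}$ is uniformly $S$-tight, then $\{N_1(\widetilde S_n)\}$ is tight by
\eqref{Nsub}. Also by \eqref{Nsub}, Lemma \ref{levy} applies to $\phi=N_1$. In view of
\eqref{ND} and Lemma \ref{tails}(iv) we get, for large integers $K$,
\[ \sup_n\Lambda_n(2K+1)\le C\sup_n\bP\big(N_1(\widetilde S_n)>K\big). \]
The right side tends to $0$ as $K\to\infty$. Since $\Lambda_n(r)$ is nonincreasing in $r$,
\eqref{T2} holds.

\emph{Sufficiency.} Assume \eqref{T1}. By \eqref{d1}, $\limsup_n\bP(B_n\neq0)$ is
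arbitrarily small when $z$ is large. For fixed $z$, the sequence $\|R_n+\mu_n\|_\infty$ is
tight by \eqref{d2} and \eqref{d3}. This proves (i).

Assume also \eqref{T2}, and fix $\eta,\ve>0$. This time we take $z$ small. Since $\alpha<2$,
\eqref{d2} allows us to choose it so that $\limsup_n\bP(\|R_n\|_\infty>\eta/2)\le\ve$. By
\eqref{d1} there is an integer $m$ such that, for large $n$, the probability that more than
$m$ of the events $E_{n,j}$ occur is at most $\ve$. By \eqref{ND} and Lemma \ref{tails}(i),
\[
\bP\big(N_{\eta/m}(f_{n,j}Y_j)\ge r\text{ for some }j\big)
\le\sum_jg\Big(\frac m\eta\cdot\frac{D^{(r)}_{n,j}}{b_n}\Big)\le C_{m,\eta}\Lambda_n(r).
\]
We fix $r$ so that this is at most $\ve$ for large $n$. Outside the three exceptional events
we have $N_\eta(R_n)=0$ and, by \eqref{Nsub}, $N_\eta(B_n)\le mr$. Finally, $\mu_n$ is
constant on the intervals $[k/n,(k+1)/n)$, so \eqref{d3} gives
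$N_\eta(\mu_n)\le(Cz^{1-\alpha}/\eta)^{1/\kappa}$. Therefore
\[
\limsup_n\bP\Big(N_{3\eta}(S_n)>mr+(Cz^{1-\alpha}/\eta)^{1/\kappa}\Big)\le3\ve,
\]
and Proposition \ref{Sfacts}(iii) completes the proof.
\end{proof}

\begin{rem}\label{stat}
Let $I=[s,t]$, $s<t$, and $k=[nt]-[ns]$. By stationarity, the successive values of
$S_n-S_n(s)$ on $I$ have the same joint law as those of $(b_k/b_n)S_k$ on $[0,1]$, and
$b_k/b_n\to|I|^H$. So under \eqref{T1}, for each $\eta>0$,
\begin{equation}\label{local}
\limsup_n\bP\big(\osc(S_n;I)>\eta\big)\to0\qquad\text{as }|I|\to0 .
\end{equation}
\end{rem}

\subsection{The main result}

\begin{thm}\label{main}
Let $\{X_i\}$ be any well-defined linear process whose innovations satisfy \eqref{tail} and
\eqref{centre}.
\begin{itemize}
\item[(i)] Let $\{b_n\}$ vary regularly with a positive index and let $V$ be any c\`adl\`ag
process. Then $S_n\inlaw{S}V$ if, and only if, $S_n\infdd V$ and \eqref{T1}, \eqref{T2} hold.
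\item[(ii)] Let $\{b_n\}$ vary regularly with index $1/\alpha$. Then $S_n\inlaw{S}W$ if, and
only if, \eqref{F1}, \eqref{F2}, \eqref{T1} and \eqref{T2} hold.
\item[(iii)] Let $A=\sum_jc_j$ converge and $b_n=a_n$. Then $S_n\inlaw{S}AZ$ if, and only
if, \eqref{F} holds and \eqref{T1}, \eqref{T2} hold with the sums restricted to
$j\notin[1,n]$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Sufficiency follows from Theorem \ref{tight} and Proposition \ref{Sfacts}(iv).
Conversely, let $S_n\inlaw{S}V$. Lemma \ref{prokh} and Theorem \ref{tight} give \eqref{T1}
and \eqref{T2}. For fixed $\delta$ and $t_1,\dots,t_m$, the vector $(S_n^\delta(t_l))_{l\le m}$
converges in law to $(V^\delta(t_l))_{l\le m}$, which tends to $(V(t_l))_{l\le m}$ as
$\delta\to0$. Since
\[ |S_n^\delta(t)-S_n(t)|\le\osc\big(S_n;[t,(t+\delta)\wedge1]\big), \]
\eqref{local} permits us to interchange the limits. Thus $S_n\infdd V$.

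(ii) Combine (i) with Theorem \ref{fdd}.

(iii) Let $\delta_r=\sup_{n,j}D^{(r)}_{n,j}$, which is finite. Given $\ve>0$, choose $m$
such that $|c(I)|\le\ve$ for every interval $I$ disjoint from $[-m,m]$. At most $2m+1$
disjoint intervals meet $[-m,m]$, so $\delta_r\le\ve$ for $r>2m+1$. Thus $\delta_r\to0$. As
\[ \sum_{j=1}^ng\big(D^{(r)}_{n,j}/a_n\big)\le ng(\delta_r/a_n)\to\delta_r^\alpha, \]
the terms with $1\le j\le n$ never violate \eqref{T1} or \eqref{T2}. Now apply (i) and
Corollary \ref{fddcor}.
\end{proof}

\section{Discussion of the conditions}

In this section $b_n=a_n$. Both $|d_{n,j}|$ and $D^{(r)}_{n,j}$ are at most $D_{n,j}$, so
Theorem \ref{main}(iii) has an immediate consequence.

\begin{cor}\label{star}
If $A=\sum_jc_j$ converges and
\begin{equation}\label{Fstar}
\sum_{j\notin[1,n]}g(D_{n,j}/a_n)\to0,
\end{equation}
then $S_n\inlaw{S}AZ$.
\end{cor}

Since $D_{n,j}\le\sum_{k\in I_{n,j}}|c_k|$, this already contains the main theorem of
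\cite{BJL}. Here is a condition which does not involve $n$.

\begin{cor}\label{var}
Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing and vanish exactly at $0$. Suppose
that $g(uv)\le M\varphi(u)g(v)$ for all sufficiently small $u,v>0$, and that
\begin{equation}\label{phivar}
\sup\sum_l\varphi\big(|c(I_l)|\big)<\infty,
\end{equation}
where the supremum is over finite families of disjoint intervals. Then $A=\sum_jc_j$
converges, \eqref{Fstar} holds, and $S_n\inlaw{S}AZ$.

One may always take $\varphi(u)=u^\rho$ with $0<\rho<\alpha$. One may take
$\varphi(u)=u^\alpha$ if $h(\lambda x)\le Mh(x)$ for $\lambda\ge1$ and large $x$.
\end{cor}

\begin{proof}
Given $\ve>0$, take a family whose sum is within $\ve$ of the supremum, and $m$ such that
the family lies in $[-m,m]$. Every family lying outside $[-m,m]$ then has sum at most $\ve$.
In particular Cauchy's criterion holds for $\sum_jc_j$. Enlarging $m$, we may assume that
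$|c(I)|$ is as small as required for all $I$ outside $[-m,m]$.

The windows $I_{n,j}$ with $j\le-m$ or $j>n+m$ lie outside $[-m,m]$, and those with $j$ in a
given residue class modulo $n$ are disjoint. Summing over these $j$ we get, for large $n$,
\[
\sum g(D_{n,j}/a_n)\le Mg(1/a_n)\sum\varphi(D_{n,j})\le M\ve\,ng(1/a_n)\to M\ve .
\]
Each of the remaining $2m$ terms of \eqref{Fstar} tends to $0$, since the $D_{n,j}$ are
bounded. The last two assertions follow from Lemma \ref{tails}(ii) and from
$g(u)=u^\alpha h(1/u)$.
\end{proof}

\begin{exa}
For $\varphi(u)=u^\rho$ with $\rho\le1$, condition \eqref{phivar} means
$\sum_j|c_j|^\rho<\infty$, as in Section 4 of \cite{BJL}. For $\rho>1$ it goes beyond
absolute summability. Let $\alpha>1$, $1/\alpha<\nu\le1$, $0<\lambda\le\pi$, and put
$c_j=j^{-\nu}\cos(\lambda j)$ for $j\ge1$ and $c_j=0$ otherwise. Then $\sum_j|c_j|=\infty$.
Summation by parts gives $|c(I)|\le C(\min I)^{-\nu}$ for $I\subset[1,\infty)$, so Corollary
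\ref{var} applies with $1/\nu<\rho<\alpha$.
\end{exa}

When $\alpha<1$, every well-defined linear process has absolutely summable coefficients, and
one might expect that no further condition is needed. This depends on the innovations.

\begin{thm}\label{dich}
Let $\alpha<1$ and fix the law of $Y$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $M$ such that $h(xy)\le Mh(x)h(y)$ for all $x,y\ge1$.
\item[(ii)] $S_n\inlaw{S}AZ$ for every well-defined linear process.
\item[(iii)] $S_n\inlaw{S}AZ$ for every well-defined linear process such that $S_n\infdd AZ$.
\end{itemize}
\end{thm}

\begin{proof}
Statement (i) says that $g(uv)\le Mg(u)g(v)$ for $u,v\in(0,1]$. Assume this. Let
$s=\sum_{k\in I}|c_k|>0$. Lemma \ref{tails}(i) with $\beta=1$ gives $|c_k|g(s)/s\le Cg(c_k)$
for $k\in I$, whence $g(c(I))\le g(s)\le C\sum_{k\in I}g(c_k)$. So Corollary \ref{var}
applies with $\varphi=g$, and (ii) holds. Obviously (ii) implies (iii).

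Suppose that (i) fails. Then $ng(u/a_n)/g(u)$ is unbounded over $n\ge1$, $0<u\le1$. Indeed,
for small $v$ there is $n$ with $v\le1/a_n\le2v$, so boundedness would give
$g(uv)\le Cg(u)/n\le Cg(u)g(v)$; and for $v$ bounded away from $0$ this inequality is
trivial. Choose $n_s$ and $u_s\in(0,1]$, $s\ge1$, such that
\[ n_sg(u_s/a_{n_s})\ge4^sg(u_s). \]
The left side is bounded, so $g(u_s)\le C4^{-s}$. Hence $M_s=\lceil2^{-s}/g(u_s)\rceil$
satisfies $\sum_sM_sg(u_s)<\infty$.

Take disjoint sets $Q_s$ of positive even integers, where $Q_s$ has $M_s$ elements at mutual
distances greater than $n_s$. Let $v_k=u_s$ for $k\in Q_s$ and $v_k=0$ for all other $k$, and
put $c_k=\I(k=0)+v_k-v_{k-1}$. The stationary sequence $U_i=\sum_jv_{i-j}Y_j$ is well
defined and
\begin{equation}\label{cob}
X_i=Y_i+U_i-U_{i-1}.
\end{equation}
Thus $A=1$ and $S_n\infdd Z$. On the other hand $c_k=u_s$ on $Q_s$, and $M_sn_s$ windows of
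length $n_s$ meet $Q_s$. Therefore $\Lambda_{n_s}(1)\ge M_sn_sg(u_s/a_{n_s})\ge2^s$. So
\eqref{T1} fails, and (iii) fails by Theorem \ref{main}.
\end{proof}

\begin{rem}
Condition (i) holds if $h(x)\sim C(\log x)^b$ with $b\ge0$. It fails whenever $h(x)\to0$, as
one sees by letting first $y$ and then $x$ tend to infinity. For finite variance, a linear
process which obeys the central limit theorem but not the invariance principle is described
in \cite{MPU}, Proposition 32.
\end{rem}

The next example shows that \eqref{T2} cannot be omitted from Theorem \ref{main}. It also
shows that \eqref{Fstar}, and hence the second half of \eqref{bjl}, is not necessary for
$S$-convergence, even for absolutely summable coefficients.

\begin{exa}\label{packets}
Let $\alpha<1$, let $Y$ be symmetric with $h(x)=1/(1+\log x)$ for $x\ge1$, and define
$a_n\ge1$ by $ng(1/a_n)=1$. For $0<u\le1$,
\[ ng(u/a_n)=u^\alpha\frac{1+\log a_n}{1+\log(a_n/u)}\le u^\alpha, \]
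and the left side is at least $u^\alpha/2$ when $u=1/a_n$.

Fix positive integers $L_1,L_2,\dots$ and put $\ell_0=1$. Recursively choose
$n_s>\ell_{s-1}\vee4L_s$ so large that $u_s=1/a_{n_s}$ and $M_s=\lceil u_s^{-\alpha}\rceil$
satisfy
\[ u_s^\alpha\le2^{-s},\qquad \ell_{s-1}L_sM_sg(u_s)\le2^{-s}, \]
and set $\ell_s=2n_s(M_s+1)$. This is possible because $h(x)\to0$. The $s$-th
\emph{generation} of coefficients consists of $M_s$ \emph{packets}
$(u_s,-u_s,\dots,u_s,-u_s)$ of length $2L_s$, which start at the points $2n_si$,
$1\le i\le M_s$. Put $c_0=1$ and let all other coefficients vanish. Then
$\sum_kg(c_k)<\infty$, and \eqref{cob} holds with $v_k=c_k^+\I(k\ge1)$. So $S_n\infdd Z$.

Windows with $j>n$ contain only zeros, so by Theorem \ref{main}(iii) we need only consider
$j\le0$. If $s$ is the first generation met by such a window, then $D_{n,j}=u_s$. Let
$\Theta_s(n)$ be the total contribution of these windows to $\Lambda_n(1)$. There are at most
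$\ell_s\wedge M_s(n+2L_s)$ of them, whence
\[
\Theta_s(n)\le\ell_su_s^\alpha/n,\qquad\Theta_s(n)\le3,\qquad
\Theta_s(n)\le3\cdot2^{-s}\ \text{ if }n\le\ell_{s-1}.
\]
Define $s(n)$ by $\ell_{s(n)-1}<n\le\ell_{s(n)}$. The first and third bounds give
$\sum_{s\ne s(n)}\Theta_s(n)\to0$, and the second then gives \eqref{T1}. Each packet of
generation $s$ is contained in at least $n_s/2$ windows of length $n_s$, and no such window
contains two of these packets. Hence
\begin{equation}\label{lower}
\sum_{j\le0}g\big(D^{(2L_s)}_{n_s,j}/a_{n_s}\big)\ge\tfrac12M_sn_sg(u_s/a_{n_s})\ge\tfrac14 .
\end{equation}

(a) Let $L_s=s$. By \eqref{lower}, condition \eqref{T2} fails. Thus $S_n\infdd Z$ and
$\{\|S_n\|_\infty\}$ is tight, but there is no $S$-convergence.

(b) Let $L_s=1$. By \eqref{lower}, condition \eqref{Fstar} fails. A window of length $n$
whose first generation is $s=s(n)$ meets no other, because the next generation starts beyond
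$2\ell_s$. If $D^{(r)}_{n,j}>0$ for such a window and $r\ge3$, it meets at least $r/2$
packets. Then $n\ge(r-2)n_s$, and so $\Theta_s(n)\le\ell_su_s^\alpha/n\le4/(r-2)$. Hence
\eqref{T2} holds and $S_n\inlaw{S}Z$.
\end{exa}

\section{Some complements}

\subsection{Convergence in Skorokhod's topologies}

We refer to \cite{Sko} and \cite{Whi} for the four topologies. The topologies $J_2$ and
$M_2$ are given by the Hausdorff distance between closed graphs and between completed
graphs, respectively, and $M_2$ is the weakest of the four. For real $a,b,c$ let $[a,c]$ be
the segment with endpoints $a$ and $c$, and put
\[ J(a,b,c)=|b-a|\wedge|c-b|,\qquad M(a,b,c)=\dist(b,[a,c]). \]
For $I=[s,t]$ define
\[
\omega_{J_1}(x;I)=\sup_{s\le t_1\le t_2\le t_3\le t}J\big(x(t_1),x(t_2),x(t_3)\big),\qquad
\omega_{J_2}(x;I)=\sup_{s\le u\le t}J\big(x(s),x(u),x(t)\big).
\]
Define $\omega_{M_1}$ and $\omega_{M_2}$ in the same way with $M$ in place of $J$, and omit
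$I=[0,1]$. For each of the four topologies $\tau$ we have
$\omega_\tau(\lambda x)=|\lambda|\omega_\tau(x)$,
$|\omega_\tau(x)-\omega_\tau(y)|\le2\|x-y\|_\infty$ and
\begin{equation}\label{om}
\omega_{M_2}(x)\le\omega_\tau(x)\le\omega_{J_1}(x)\le\osc(x)\le|x(1)-x(0)|+2\omega_{M_2}(x).
\end{equation}

\begin{thm}\label{sko}
Let $\{b_n\}$ vary regularly with index $1/\alpha$ and let $\tau\in\{J_1,J_2,M_1,M_2\}$.
Then $S_n\inlaw{\tau}W$ if, and only if, \eqref{F1} and \eqref{F2} hold and
\begin{equation}\label{omcond}
\sum_jg\big(\omega_\tau(f_{n,j})\big)\to0 .
\end{equation}
\end{thm}

\begin{cor}\label{m2}
Suppose that $A=\sum_jc_j$ converges and $b_n=a_n$. Then $S_n\inlaw{M_2}AZ$ if, and only if,
\eqref{Fstar} holds and all the sums $A_k=\sum_{i\le k}c_i$ lie in $[0,A]$.
\end{cor}

By Corollary \ref{var}, this contains the theorem of \cite{BK} quoted in the Introduction.

\begin{proof}[Proof of Corollary \ref{m2}]
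By \eqref{om} and Lemma \ref{tails}(i), condition \eqref{Fstar} is equivalent to \eqref{F}
together with the part of \eqref{omcond} in which $j\notin[1,n]$. For $1\le j\le n$ the numbers
\[ a_n\omega_{M_2}(f_{n,j})=\max_{-j\le k\le n-j}\dist\big(A_k,[A_{-j},A_{n-j}]\big) \]
are bounded and tend to $\omega_*=\sup_k\dist(A_k,[0,A])$ as $j\wedge(n-j)\to\infty$. By
\eqref{unif}, the corresponding part of \eqref{omcond} tends to $\omega_*^\alpha$. Now use
Theorem \ref{sko} and Corollary \ref{fddcor}.
\end{proof}

The proof of the theorem rests on a form of the familiar principle of a single big jump
(compare \cite{HL}).

\begin{lem}\label{jump}
Let $\{b_n\}$ be as in Theorem \ref{sko} and assume \eqref{T1}. Then \eqref{omcond} is
equivalent to
\begin{equation}\label{omtail}
\lim_{K\to\infty}K^\alpha\limsup_n\bP\big(\omega_\tau(S_n)>K\big)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $T_n=\sup_j\omega_\tau(f_{n,j})|Y_j|$. Apply Proposition \ref{dec} with $z=\ve K$, where
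$0<\ve\le1/2$. Off $E_{n,j}$ we have $\omega_\tau(f_{n,j})|Y_j|\le z$. So if at most one of
the events $E_{n,j}$ occurs, then $|\omega_\tau(B_n)-T_n|\le K/2$. If in addition
$\|R_n+\mu_n\|_\infty\le K/4$, then $|\omega_\tau(S_n)-T_n|\le K$. For large $K$ and
$n\ge n_0(z)$, \eqref{d3} gives $\|\mu_n\|_\infty\le K/8$. Hence, by independence,
\eqref{d1} and \eqref{d2},
\[
\limsup_n\bP\big(|\omega_\tau(S_n)-T_n|>K\big)
\le C(\ve K)^{-2\alpha}+C\ve^{2-\alpha}K^{-\alpha}.
\]
As $\ve$ is arbitrary, the left side is $o(K^{-\alpha})$.

If \eqref{omcond} holds, then $\bP(T_n>1)\to0$, and \eqref{omtail} follows. Otherwise the
sums in \eqref{omcond}, which are bounded by \eqref{T1}, tend to some $\lambda>0$ along a
subsequence. Since $\sup_j\omega_\tau(f_{n,j})\to0$, along this subsequence
$\bP(T_n>2K)\to1-\exp(-\lambda(2K)^{-\alpha})$. Then \eqref{omtail} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sko}]
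\emph{Sufficiency.} Each $\Lambda_n(1)$ is finite, because
$D_{n,j}\le n\max_{k\in I_{n,j}}|c_k|$. So \eqref{F1}, \eqref{omcond}, \eqref{om} and Lemma
\ref{tails}(i) give \eqref{T1}. We also have $S_n\infdd W$. By \eqref{omtail} and the scaling
in Remark \ref{stat}, for each $\eta>0$
\begin{equation}\label{oI}
\limsup_n\bP\big(\omega_\tau(S_n;I)>\eta\big)
\le\limsup_k\bP\big(\omega_\tau(S_k)>\tfrac12\eta|I|^{-1/\alpha}\big)=o(|I|),\qquad|I|\to0 .
\end{equation}

Let $\tau$ be $J_1$ or $M_1$. By Skorokhod's criterion (\cite{Sko}, 3.2.1), finite
dimensional convergence implies $\tau$-convergence if
\[
\sup_{|I|\le1/m}\omega_\tau(S_n;I)+\osc(S_n;[0,1/m])+\osc(S_n;[1-1/m,1])
\]
tends to $0$ in probability as first $n\to\infty$ and then $m\to\infty$. Every $I$ in the
supremum lies in one of the intervals $[(l-1)/m,(l+1)/m]$, $1\le l<m$, so \eqref{oI} and a
union bound dispose of the first term. The other two are covered by \eqref{local}.

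Let $\tau$ be $J_2$ or $M_2$, and put $x^{[m]}(t)=x([mt]/m)$. With the maximum metric on the
plane, the Hausdorff distance between the relevant graphs of $x$ and $x^{[m]}$ is at most
\[ \frac1m\vee\max_{1\le l\le m}\omega_\tau\big(x;[(l-1)/m,l/m]\big). \]
(For $M_2$ we use the fact that the completed graph of $x$ over an interval attains every
level between the values at the endpoints.) For $x=W$ this bound tends to $0$ almost surely,
because $W$ is c\`adl\`ag. For $x=S_n$ it tends to $0$ in probability as $n\to\infty$ and
then $m\to\infty$, by \eqref{oI}. Since $S_n^{[m]}\inlaw{\tau}W^{[m]}$ for each $m$, we
obtain $S_n\inlaw{\tau}W$.

\emph{Necessity.} If $x_n\to x$ in $M_2$, then $\|x_n\|_\infty\to\|x\|_\infty$ and
$x_n(t)\to x(t)$ at the continuity points of $x$. So $S_n\inlaw{\tau}W$ implies \eqref{F1},
\eqref{F2} and, by Theorem \ref{tight}(i), also \eqref{T1}.

The functional $\omega_\tau$ is $\tau$-continuous at every $x$ without a jump at $1$. Indeed,
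$\omega_{J_1}$ is invariant under changes of time. The value $\omega_{M_1}(x)$ is unchanged
if $x$ is replaced by the spatial component of a parametric representation of its completed
graph. Finally, $\omega_{J_2}$ and $\omega_{M_2}$ are Lipschitz functions of $x(0)$, $x(1)$
and the relevant graph. It follows that
\[ \limsup_n\bP\big(\omega_\tau(S_n)>2K\big)\le\bP\big(\omega_{J_1}(W)>K\big). \]
If $\omega_{J_1}(W)>K$, then $W$ leaves $[-K/2,K/2]$ at a stopping time $T\le1$, and
$|W(t)-W(T)|>K/2$ for some $t\in[T,1]$. By the strong Markov property this has probability at
most $\bP(\|W\|_\infty\ge K/2)^2=O(K^{-2\alpha})$. So \eqref{omtail} holds, and Lemma
\ref{jump} gives \eqref{omcond}.
\end{proof}

\subsection{An example related to convergence in the $J_1$ topology}

Once the normalization is free, the negative result of \cite{AT} does not extend to infinite
moving averages, even with nonnegative summable coefficients.

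\begin{exa}
Take $Y$ as in Example \ref{packets}. Let $c_{2^i}=u_i=(i\sqrt{\log i})^{-1/\alpha}$ for
$i\ge3$, and let the other coefficients vanish. Then $\sum_ig(u_i)<\infty$ and
$A=\sum_iu_i<\infty$. Comparison with an integral gives
\[
\Psi(x):=\sum_ig(u_i/x)\sim x^{-\alpha}\int_0^\infty\frac{dy}{\sqrt y\,(\log x+y/\alpha)}
=\pi x^{-\alpha}\sqrt{\frac{\alpha}{\log x}} .
\]
Choose $b_n$ with $n\Psi(b_n)\to1$. Then $\{b_n\}$ varies regularly with index $1/\alpha$,
and $ng(1/b_n)=O(1/\sqrt{\log n})$. The indices $|j|\le n$ contribute at most
$(2n+1)g(A/b_n)\to0$ to each of \eqref{F1}, \eqref{F2} and \eqref{omcond}. Every other window
contains at most one non-zero coefficient, so it contributes nothing to \eqref{F2} and
\eqref{omcond}. Each point $2^i>2n$ lies in exactly $n$ of these windows, while
\[
n\sum_{2^i\le2n}g(u_i/b_n)\le ng(1/b_n)\sum_{2^i\le2n}u_i^\alpha
=O\Big(\frac{\log\log n}{\sqrt{\log n}}\Big).
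\]
Hence \eqref{F1} holds with $w_+=w_-=1/2$. By Theorem \ref{sko}, $S_n\inlaw{J_1}Z$, although
infinitely many coefficients are non-zero.
\end{exa}

\section{Appendix}

We first collect three auxiliary facts and then prove the maximal inequality. The first
lemma is standard; for (iii) and (v) compare the Appendix of \cite{BJL}.

\begin{lem}\label{tails}
Let $0<\rho<\alpha<\beta$ and $U<\infty$, and let $Y'$ be an independent copy of $Y$. There
is $C$ such that for all $u,v\ge0$:
\begin{itemize}
\item[(i)] $g(\lambda u)\le C\lambda^\beta g(u)$ for $\lambda\ge1$; consequently
$g(u+v)\le C(g(u)+g(v))$.
\item[(ii)] $g(\lambda u)\le C\lambda^\rho g(u)$ if $\lambda,u\in[0,U]$.
\item[(iii)] $\bE\big[(uY)^2\I(|uY|\le1)\big]+\big|\bE\big[uY\I(|uY|\le1)\big]\big|\le Cg(u)$.
\item[(iv)] $g(u)\le C\,\bP(u|Y-Y'|>1)$.
\item[(v)] If $\sum_jg(e_{n,j})\to0$, then $\sum_je_{n,j}Y_j\to0$ in probability.
\end{itemize}
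\end{lem}

\begin{proof}
The function $g$ is positive and nondecreasing on $(0,\infty)$ and varies regularly at $0$
with index $\alpha$. Potter's bounds (\cite{BGT}, Theorem 1.5.6) give (ii), and (i) for
$\lambda u\le1$. The rest of (i) follows from $g(u\wedge1)\le g(u)\le g(u\wedge1)/g(1)$. For
small $u$, (iii) is Karamata's theorem combined with \eqref{centre}; for the other $u$ it is
trivial. If $\bP(|Y'|\le m)\ge1/2$, then $\bP(|Y-Y'|>x)\ge\frac12\bP(|Y|>x+m)$, which gives
(iv). For (v), truncate the summands at level $1$ and use (iii) and Chebyshev's inequality.
\end{proof}

\begin{lem}\label{small}
Let $b_n\to\infty$ and $|e_{n,j+1}-e_{n,j}|\le M$ for some $M>0$ and all $n,j$. If
$\sup_n\sum_jg(e_{n,j}/b_n)<\infty$, then $\sup_j|e_{n,j}|/b_n\to0$.
\end{lem}

\begin{proof}
If $|e_{n,j}|>2\ve b_n$ for one $j$, then $|e_{n,i}|>\ve b_n$ for at least $\ve b_n/M$
indices $i$. The sum is then at least $\ve b_ng(\ve)/M$, which is impossible for large $n$.
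\end{proof}

The next lemma is L\'evy's reflection argument.

\begin{lem}\label{levy}
Let $\phi:\GD\to[0,\infty)$ be measurable, with $\phi(-x)=\phi(x)$ and
$\phi\big((x+y)/2\big)\le\phi(x)+\phi(y)$. Let $\{Y_j'\}$ be an independent copy of
$\{Y_j\}$, $\widetilde Y_j=Y_j-Y_j'$ and $\widetilde S_n=\sum_jf_{n,j}\widetilde Y_j$. If
$\ve=\bP(\phi(\widetilde S_n)>K)\le1/4$, then
\[ \sum_j\bP\big(\phi(f_{n,j}\widetilde Y_j)>2K\big)\le4\ve . \]
\end{lem}

\begin{proof}
Enumerate $\GZ$, and let $G_j$ be the event that $j$ is the first index with
$\phi(f_{n,j}\widetilde Y_j)>2K$. Let $\widetilde S_n^{(j)}$ be obtained from
$\widetilde S_n$ by reversing the signs of all terms but the $j$-th. This reversal preserves
$G_j$ and the joint law of the terms. The average of $\widetilde S_n$ and
$\widetilde S_n^{(j)}$ is $f_{n,j}\widetilde Y_j$, so on $G_j$ at least one of them has
$\phi>K$. Thus $\bP(G_j)\le2\bP\big(G_j\cap\{\phi(\widetilde S_n)>K\}\big)$. If $\Sigma$ is
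the sum to be estimated, independence gives $1-e^{-\Sigma}\le\sum_jP(G_j)\le2\ve$, and so
$\Sigma\le4\ve$.
\end{proof}

\begin{prop}\label{maxineq}
Let $\kappa,\sigma>0$, and let $\xi_j=(\xi_j(k))_{0\le k\le n}$, $j\in\GZ$, be independent
random vectors such that $\xi_j(0)=0$ and
\[
\sum_j\bE\osc(\xi_j;[k,l])^2\le\sigma^2\Big(\frac{l-k}n\Big)^{2\kappa},\qquad0\le k<l\le n .
\]
Then, with a constant depending only on $\kappa$,
\[ \bE\max_{k\le n}\Big|\sum_j\big(\xi_j(k)-\bE\xi_j(k)\big)\Big|^2\le C_\kappa\sigma^2 . \]
\end{prop}

\begin{proof}
The centred series converge almost surely, so by Fatou's lemma we may assume that $j$ ranges
over a finite set. For a family $\zeta=(\zeta_j)$ of independent variables write
$\Sigma(\zeta)=\sum_j(\zeta_j-\bE\zeta_j)$. If $|\zeta_j|\le s$ and
$\sum_j\bE\zeta_j^2\le s^2$, then $\bE\exp(\pm\Sigma(\zeta)/s)\le e$, because
$e^x\le1+x+x^2$ on $[-1,1]$. For $N$ such families a union bound gives
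$\bP(\max_i|\Sigma(\zeta^i)|>xs)\le2eNe^{-x}$, and therefore
\begin{equation}\label{bern}
\big\|\max_{i\le N}|\Sigma(\zeta^i)|\big\|_{L^2}\le Cs(1+\log N).
\end{equation}

Choose $L$ with $n<2^L\le2n$, and put $\xi_j(k)=\xi_j(n)$ for $n<k<2^L$. For $0\le l\le L$
divide $\{0,\dots,2^L-1\}$ into $2^l$ consecutive blocks of equal length. Let $Q_l(k)$ be the
block containing $k$ and $k_l$ its first point, so that $k_0=0$ and $k_L=k$. Set
\[ \Delta_{j,l}(k)=\osc(\xi_j;Q_l(k)),\qquad\sigma_l=\sigma2^{(1-l)\kappa}. \]
Then $\Delta_{j,l}(k)$ is nonincreasing in $l$ and $\sum_j\bE\Delta_{j,l}(k)^2\le\sigma_l^2$.
Let $\tau_j(k)$ be the first $l<L$ with $\Delta_{j,l}(k)>\sigma_l$, and $\tau_j(k)=L$ if
there is none. Stopping the chain $k_0,k_1,\dots$ at this level, we obtain
$\xi_j(k)=\sum_{l=0}^{L-1}\big(U_j^{l,k}+V_j^{l,k}\big)$, where
\[
U_j^{l,k}=\big(\xi_j(k_{l+1})-\xi_j(k_l)\big)\I(\tau_j(k)>l),\qquad
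V_j^{l,k}=\big(\xi_j(k)-\xi_j(k_l)\big)\I(\tau_j(k)=l).
\]

We have $|U_j^{l,k}|\le\Delta_{j,l}(k)\wedge\sigma_l$, and the family $U^{l,k}$ depends on
$k$ only through $Q_{l+1}(k)$. By \eqref{bern},
\[ \big\|\max_k|\Sigma(U^{l,k})|\big\|_{L^2}\le C(l+1)\sigma_l . \]
Next, $|V_j^{l,k}|\le\bar V_j^{l,k}:=\Delta_{j,l}(k)\I(\tau_j(k)=l)$, and the family
$\bar V^{l,k}$ depends on $k$ only through $Q_l(k)$. Since
$\bar V_j^{l,k}\le\Delta_{j,l}(k)^2/\sigma_l$, we have $\sum_j\bE\bar V_j^{l,k}\le\sigma_l$.
Consequently
\[ |\Sigma(V^{l,k})|\le|\Sigma(\bar V^{l,k})|+2\sigma_l . \]
For $l=0$ there is a single block, and $\|\Sigma(\bar V^{0,k})\|_{L^2}\le\sigma_0$. For
$l\ge1$ the definition of $\tau_j(k)$ gives $\bar V_j^{l,k}\le\sigma_{l-1}$, so \eqref{bern}
applies with $s=\sigma_{l-1}=2^\kappa\sigma_l$ and $N=2^l$. Adding up, the $L^2$ norm of the
maximum in the statement is at most $C2^\kappa\sum_{l\ge0}(l+1)\sigma_l$. This is a finite
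multiple of $\sigma$, with a factor depending only on $\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} N. T. Andersen, E. Gin\'e and J. Zinn, The central limit theorem for empirical
processes under local conditions: the case of Radon infinitely divisible limits without
Gaussian component, \emph{Trans. Amer. Math. Soc.} 308 (1988), 603--635.

\bibitem{Ast} A. Astrauskas, Limit theorems for sums of linearly generated random variables,
\emph{Lithuanian Math. J.} 23 (1983), 127--134.

\bibitem{AT} F. Avram and M. S. Taqqu, Weak convergence of sums of moving averages in the
$\alpha$-stable domain of attraction, \emph{Ann. Probab.} 20 (1992), 483--503.

\bibitem{BJL} R. M. Balan, A. Jakubowski and S. Louhichi, Functional convergence of linear
processes with heavy-tailed innovations, \emph{J. Theoret. Probab.} 29 (2016), 491--526;
arXiv:1410.3115.

\bibitem{BK} B. Basrak and D. Krizmani\'c, A limit theorem for moving averages in the
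$\alpha$-stable domain of attraction, \emph{Stochastic Process. Appl.} 124 (2014), 1070--1083.

\bibitem{BPS} B. Basrak, H. Planini\'c and P. Soulier, An invariance principle for sums and
record times of regularly varying stationary sequences, \emph{Probab. Theory Related Fields}
172 (2018), 869--914.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation},
Cambridge University Press, 1987.

\bibitem{HL} H. Hult and F. Lindskog, Extremal behavior of regularly varying stochastic
processes, \emph{Stochastic Process. Appl.} 115 (2005), 249--274.

\bibitem{J97} A. Jakubowski, A non-Skorohod topology on the Skorohod space,
\emph{Electron. J. Probab.} 2 (1997), paper no.~4.

\bibitem{J18} A. Jakubowski, New characterizations of the $S$ topology on the Skorokhod
space, \emph{Electron. Commun. Probab.} 23 (2018); arXiv:1609.00215.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

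\bibitem{K1} D. Krizmani\'c, Functional convergence for moving averages with heavy tails and
random coefficients, arXiv:1808.07023.

\bibitem{K2} D. Krizmani\'c, A functional limit theorem for moving averages with weakly
dependent heavy-tailed innovations, arXiv:2008.01592.

\bibitem{K3} D. Krizmani\'c, A functional limit theorem for self-normalized linear processes
with random coefficients and i.i.d.\ heavy-tailed innovations, arXiv:2605.08983.

\bibitem{Lam} J. Lamperti, Semi-stable stochastic processes, \emph{Trans. Amer. Math. Soc.}
104 (1962), 62--78.

\bibitem{LR} S. Louhichi and E. Rio, Functional convergence to stable L\'evy motions for
iterated random Lipschitz mappings, \emph{Electron. J. Probab.} 16 (2011), 2452--2480.

\bibitem{MPU} F. Merlev\`ede, M. Peligrad and S. Utev, Recent advances in invariance
principles for stationary sequences, \emph{Probab. Surv.} 3 (2006), 1--36.

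\bibitem{Oss} M. Ossiander, A central limit theorem under metric entropy with $L_2$
bracketing, \emph{Ann. Probab.} 15 (1987), 897--919.

\bibitem{PSXY} M. Peligrad, H. Sang, Y. Xiao and G. Yang, Limit theorems for linear random
fields with innovations in the domain of attraction of a stable law,
\emph{Stochastic Process. Appl.} 150 (2022), 596--621.

\bibitem{Sko} A. V. Skorokhod, Limit theorems for stochastic processes,
\emph{Theory Probab. Appl.} 1 (1956), 261--290.

\bibitem{TK} M. Tyran-Kami\'nska, Functional limit theorems for linear processes in the
domain of attraction of stable laws, \emph{Statist. Probab. Lett.} 80 (2010), 975--981.

\bibitem{Whi} W. Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.

\bibitem{Xu} F. Xu, A limit theorem for some linear processes with innovations in the domain
of attraction of a stable law, arXiv:2306.10893.

\end{thebibliography}

\end{document}
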